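\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of upper bounds for parabolic equations]{A short proof of Silvestre's upper bounds for parabolic equations and the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Silvestre's $L^\infty$ estimate for subsolutions of nondivergence parabolic equations with a power nonlinearity and a weighted $L^p$ bound. By averaging the maximum principle over linear perturbations, we find one time at which the inequality can be treated as an elliptic one. No parabolic Aleksandrov estimate and no space-time change of variables is needed. We also include the application to the homogeneous Landau equation with moderately soft potentials.
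\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative functions on $[0,1]\times\R^d$ which satisfy
\begin{equation}\label{e:main}
 f_t \leq a_{ij}(t,x)\partial_{ij} f + C\|f(t,\cdot)\|_{L^\infty}^{1+\alpha}.
\end{equation}
The matrix $a=(a_{ij})$ is symmetric and positive definite. It has no regularity, and it may degenerate at infinity. We assume that for all $t$ and $x$,
\begin{align}
 \det a(t,x) &\geq \delta(1+|x|)^{\beta d-\kappa}, \label{e:det}\\
 a(t,x) &\leq \Lambda(1+|x|)^{\min(2\beta,2)}\,\mathrm I, \label{e:upper}\\
 \int_{\R^d}(1+|x|)^\kappa f(t,x)^p \dd x &\leq N. \label{e:N}
\end{align}
Here $C,\delta,\Lambda,N>0$, $p\in[1,\infty)$ and $\beta,\kappa\in\R$.

Our purpose is to give a simpler proof of the main theorem of Silvestre \cite{S}.

\begin{thm}\label{t:intro}
Let $\alpha\in[0,2p/d)$. Suppose that a bounded function $f:[0,1]\times\R^d\to[0,\infty)$ satisfies \eqref{e:main} classically, and that \eqref{e:det}--\eqref{e:N} hold. Then
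\begin{equation}\label{e:bound}
 f(t,x) < K\min(t,T)^{-\frac d{2p}} \qquad\text{for all } (t,x)\in(0,1]\times\R^d .
\end{equation}
The constant $K$ depends only on $\delta$, $\Lambda$, $N$ and $d$. The time $T>0$ depends on these, on $C$, and on the exponents $\alpha$, $p$ and $\beta$.
\end{thm}

Theorem \ref{t:precise} gives explicit values of $K$ and $T$, and Theorem \ref{t:borderline} treats nonlinearities just below the critical power. As in \cite[Theorem 2.1]{S}, the boundedness of $f$ is only a qualitative assumption. We compare our constants with those of \cite{S} in Section \ref{s:constants}. The range of $\alpha$ is optimal, as shown in \cite[Section 2.1]{S}.

The proof in \cite{S} touches $f$ with a $(d+1)$-parameter family of paraboloids whose height and opening vary in time. It needs the map from the contact point $(t,x)$ to the parameters to be Lipschitz. It then computes the Jacobian of this map by implicit differentiation and integrates it in space and time. One could instead localize and quote the parabolic Aleksandrov estimate of Krylov \cite{K} and Tso \cite{T} (see \cite{N} for its history and extensions). This only moves the difficulty into the citation: Tso's proof is again a space-time change of variables, and it involves the mixed derivatives $\nabla f_t$, so that it needs an approximation argument as well. A space-time contact map also underlies the recent proof of the weak Harnack inequality in \cite{Sen}. A different approach to Aleksandrov estimates, through entropy bounds for the adjoint equation, is presented in \cite{LMMNSZ}. Its exponent depends on the ellipticity ratio, and it does not give the exact dependence on $\det a$ which makes the weights in \eqref{e:det} and \eqref{e:N} cancel.

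Our proof exploits the fact that \eqref{e:N} holds at \emph{every} time. It is therefore enough to find a single time at which a level set of $f$ is large. We find it by maximizing a function of one real variable. The only map which appears is $x\mapsto\nabla u(t,x)$ at that fixed time, where $u$ is a rescaling of $f$ minus one paraboloid. There is no Jacobian to compute, no approximation and no iteration.

\subsection{The Landau equation}

The motivation for Theorem \ref{t:intro} is the space homogeneous Landau equation
\begin{equation}\label{e:landau}
 f_t=\bar a_{ij}\partial_{ij}f+\bar c f, \qquad (t,v)\in[0,\infty)\times\R^d .
\end{equation}
For $d\geq2$ and $\gamma>-d$, its coefficients are
\[
 \bar a = a_{d,\gamma}\int_{\R^d}\big(|z|^2\,\mathrm I-z\otimes z\big)|z|^\gamma f(t,v-z)\dd z,
 \qquad
 \bar c = c_{d,\gamma}\int_{\R^d}|z|^\gamma f(t,v-z)\dd z,
\]
with positive constants $a_{d,\gamma}$ and $c_{d,\gamma}$. By a solution we mean a nonnegative classical solution which is bounded on bounded time intervals, conserves mass and energy, and has nonincreasing entropy. Thus the bounds
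\begin{equation}\label{e:hydro}
 0<M_1\leq\int_{\R^d} f\dd v\leq M_0,\qquad \int_{\R^d}|v|^2f\dd v\leq E_0,\qquad \int_{\R^d} f\log f\dd v\leq H_0
\end{equation}
hold at all times if they hold initially.

\begin{thm}[Silvestre \cite{S}]\label{t:landau}
Let $d\geq2$ and $\gamma\in[-2,0]$, with $\gamma>-d$. If $f$ solves \eqref{e:landau} and $f(0,\cdot)$ satisfies \eqref{e:hydro}, then
\[ f(t,v)\leq K\min(t,T)^{-d/2} \qquad\text{for all } t>0,\ v\in\R^d,\]
where $K$ and $T$ depend only on $d$, $\gamma$, $M_1$, $M_0$, $E_0$ and $H_0$.
\end{thm}

The condition $\gamma>-d$ excludes only $(d,\gamma)=(2,-2)$, which the proof in \cite{S} also leaves out. Related bounds were obtained by divergence form methods in \cite{GG} and, for the inhomogeneous equation, in \cite{CSS}. We derive Theorem \ref{t:landau} in Section \ref{s:landau} for completeness. That section plays no part in the proof of Theorem \ref{t:intro}.

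\subsection{Notation}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $|E|$ for Lebesgue (outer) measure. Repeated indices are summed. The operators $\nabla$ and $D^2$ act on the space variable only.

\section{Upper bounds for general parabolic equations}

We prove the following quantitative form of Theorem \ref{t:intro}.

\begin{thm}\label{t:precise}
There is a constant $C_0$, depending only on $d$, with the following property. Let $\alpha\in[0,2p/d)$ and let $f:[0,1]\times\R^d\to[0,\infty)$ be bounded and continuous. Suppose that at the points where $f>0$ and $t>0$, it is differentiable in $t$, twice differentiable in $x$, and satisfies \eqref{e:main}. Assume \eqref{e:det}--\eqref{e:N}. Then \eqref{e:bound} holds for any $K$ and $T\in(0,1]$ such that
\begin{gather}
 K\geq C_0\left(\frac{b^d(1+\Lambda)^dN}{\delta}\right)^{1/p},
 \qquad\text{where } b=\max\big(1,-\beta\sqrt T\big), \label{e:K}\\
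 CK^\alpha\, T^{1-\frac{\alpha d}{2p}}\leq 1+\Lambda. \label{e:T}
\end{gather}
\end{thm}

To obtain Theorem \ref{t:intro}, take $K=C_0\max\big(1,(1+\Lambda)^dN/\delta\big)$, and then take $T$ so small that $b=1$ and \eqref{e:T} holds. A function which changes sign is covered by applying the theorem to $f_+$, with $f_+$ in place of $f$ in \eqref{e:main} and \eqref{e:N}.

We use two standard facts. The first is the arithmetic-geometric mean inequality for symmetric nonnegative matrices,
\begin{equation}\label{e:amgm}
 \det a\,\det H\leq \big(a_{ij}H_{ij}/d\big)^d .
\end{equation}
The second is the change of variables inequality \cite[Theorem 263D]{F}. If a map $\Phi$ from an open subset of $\R^d$ to $\R^d$ is differentiable at each point of a Borel set $E$, then
\begin{equation}\label{e:area}
 |\Phi(E)|\leq\int_E|\det D\Phi|\dd x .
\end{equation}

The next lemma is a form of the first growth lemma of Krylov and Safonov \cite{KS}. For regular functions it follows, up to the constant, from \cite{K,T}, so our contribution is the proof. The idea is that at a maximum point of $u(t,x)-\xi\cdot x$, the equation bounds the Hessian by the speed at which the maximum falls, and a bounded quantity cannot fall quickly at all times.

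Several ingredients are borrowed. This maximum is a Legendre transform, which is also behind Tso's change of variables. Reading $u_t$ from the evolution of a maximum is often called Hamilton's trick \cite{H}, and following an integral of a convex function in time is in the spirit of \cite{K}. The last step is Aleksandrov's elliptic argument \cite{A}.

\begin{lemma}\label{l:slice}
Let $u$ be continuous on $[-1,0]\times\overline B_1$, with
\[ u(0,0)\geq1,\qquad u\leq A \ \text{ everywhere},\qquad u\leq0 \ \text{ for } |x|=1 .\]
Suppose that at the points where $u>0$ and $t>-1$, it is differentiable in $t$, twice differentiable in $x$, and $u_t\leq a_{ij}\partial_{ij}u$. Suppose also that $a$ is symmetric and positive definite, and that $\det a(t,x)\geq 1/w(x)$ for a positive continuous function $w$. Then, for some $t_*\in(-1,0]$,
\[ \int_{\{u(t_*,\cdot)>0\}} w(x)\dd x\geq\frac{|B_1|}2\left(\frac d{2A}\right)^d .\]
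\end{lemma}

\begin{proof}
For $\xi\in B_1$, consider the continuous function
\[ g(t,\xi)=\max_{|x|\leq1}\big(u(t,x)-\xi\cdot x\big). \]
We have $g<A+1$ and $g(0,\xi)\geq1$. If $t>-1$ and $g(t,\xi)>|\xi|$, then $u(t,x)>0$ at every maximizer $x$. Such a point lies in $B_1$, so
\begin{equation}\label{e:contact}
 u(t,x)>0,\qquad \nabla u(t,x)=\xi,\qquad D^2u(t,x)\leq0 .
\end{equation}

The usual maximum principle shows that $g\geq1$ and that $g$ is nonincreasing in $t$. Indeed, suppose that $g(t_2,\xi)\geq1$ and $g(t_1,\xi)<g(t_2,\xi)$ for some $t_1<t_2$. For small $\eta>0$, the function $g(t,\xi)-\eta t$ attains its maximum over $[t_1,t_2]$ at some $t>t_1$, where $g(t,\xi)\geq1-\eta>|\xi|$. At a corresponding maximizer $x$ we get $\eta\leq u_t\leq a_{ij}\partial_{ij}u\leq0$, which is absurd. The case $t_2=0$ gives $g\geq 1$, and then the general case gives the monotonicity.

Now choose $t_*\in[-1,0]$ to maximize
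\[ At+\frac1{|B_1|}\int_{B_1}g(t,\xi)\dd\xi .\]
This quantity is less than $1$ at $t=-1$ and at least $1$ at $t=0$. Hence $t_*>-1$, and for all large integers $n$,
\[ \frac1{|B_1|}\int_{B_1} n\big(g(t_*-\tfrac1n,\xi)-g(t_*,\xi)\big)\dd\xi\leq A .\]
The integrands are nonnegative. By Fatou's lemma, their lower limit $\ell(\xi)$ has average at most $A$. So the set $\Xi=\{\xi\in B_1:\ell(\xi)\leq2A\}$ has measure at least $|B_1|/2$.

Let $\xi\in\Xi$, and let $x$ be a maximizer for $g(t_*,\xi)$. Since
\[ u(t_*-\tfrac1n,x)-u(t_*,x)\leq g(t_*-\tfrac1n,\xi)-g(t_*,\xi), \]
we obtain at $(t_*,x)$ the elliptic inequality
\[ -a_{ij}\partial_{ij}u\leq-u_t\leq\ell(\xi)\leq2A .\]
By \eqref{e:contact} and \eqref{e:amgm}, the point $x$ belongs to the Borel set
\[ E=\big\{x\in B_1:\ u(t_*,x)>0,\ \ |\det D^2u(t_*,x)|\leq(2A/d)^d\,w(x)\big\}. \]
Thus the image of $E$ under $\nabla u(t_*,\cdot)$ contains $\Xi$, and \eqref{e:area} gives $|B_1|/2\leq(2A/d)^d\int_E w\dd x$.
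\end{proof}

We apply the lemma once, around a point selected as in the doubling arguments of \cite{PQS}. The size of the ball and the final use of Chebyshev's inequality follow \cite{S}.

\begin{proof}[Proof of Theorem \ref{t:precise}]
Replacing $\beta$ by $\min(\beta,1)$ preserves the hypotheses, so we assume $\beta\leq1$.

\smallskip
\emph{Step 1: choice of a point.} Suppose that the set $Z$ of points where \eqref{e:bound} fails is not empty. As $f$ is bounded, we can pick $(t_0,x_0)\in Z$ with $m:=f(t_0,x_0)>\frac12\sup_Zf$. Define $s$ by
\[ m=Ks^{-\frac d{2p}},\qquad\text{so that } 0<s\leq\min(t_0,T). \]
For $t\in[t_0/2,t_0]$, we have $f<2m$ on $Z$, and $f<2^{d/(2p)}m$ outside $Z$. Hence $f\leq2^dm$ on $[t_0/2,t_0]\times\R^d$. By \eqref{e:T} and $\alpha d<2p$, the last term of \eqref{e:main} is bounded there by
\begin{equation}\label{e:forcing}
 C(2^dm)^{1+\alpha}=2^{d+\alpha d}\,CK^\alpha s^{1-\frac{\alpha d}{2p}}\,\frac ms\leq 2^{d}4^p(1+\Lambda)\frac ms .
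\end{equation}

\smallskip
\emph{Step 2: rescaling.} Let $A=3\cdot2^d$ and $\eps=(36dA)^{-p}$, and set
\[ \rho=(1+|x_0|)^\beta,\qquad r=\frac{\rho\sqrt s}{2b},\qquad \tau=\frac{\eps s}{b^2(1+\Lambda)}\leq\frac{t_0}2 .\]
The definition of $b$ gives $r\leq(1+|x_0|)/(2k)$, where $k=\max(1,|\beta|)$. Both numbers $(1\pm\frac1{2k})^k$ lie in $[\frac12,2]$, so
\begin{equation}\label{e:compare}
 \rho/2\leq(1+|y|)^\beta\leq2\rho\qquad\text{for } |y-x_0|\leq r .
\end{equation}
For $(t,x)\in[-1,0]\times\overline B_1$, write $y=x_0+rx$ and define
\[ u(t,x)=\frac3m f(t_0+\tau t,y)-2-t-A|x|^2,\qquad \tilde a(t,x)=\frac\tau{r^2}\,a(t_0+\tau t,y). \]
Then $u(0,0)=1$, $u\leq A$, and $u\leq0$ for $|x|=1$. Since $\tau/r^2=4\eps/((1+\Lambda)\rho^2)$, the bounds \eqref{e:det}, \eqref{e:upper} and \eqref{e:compare} give
\[ \tilde a\leq16\eps\,\mathrm I,\qquad \det\tilde a\geq\delta\left(\frac{2\eps}{(1+\Lambda)\rho}\right)^d(1+|y|)^{-\kappa}=:\frac1{w(x)} .\]
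Wherever $u>0$ we have $f>m/3$, and there \eqref{e:main} and \eqref{e:forcing} yield
\[ u_t-\tilde a_{ij}\partial_{ij}u\leq 4^pA\eps-1+2A\tr\tilde a\leq(4^p+32d)A\eps-1\leq0 .\]

\smallskip
\emph{Step 3: conclusion.} Lemma \ref{l:slice} provides a time $t'=t_0+\tau t_*$ for which the first inequality below holds. The second follows from \eqref{e:N} and Chebyshev's inequality:
\[
 \frac{|B_1|}2\left(\frac d{2A}\right)^d
 \leq\frac1\delta\left(\frac{(1+\Lambda)\rho}{2\eps r}\right)^d\int_{\{f(t',\cdot)>m/3\}}(1+|y|)^\kappa\dd y
 \leq\frac{b^d(1+\Lambda)^d}{\delta\,\eps^d s^{d/2}}\cdot\frac{3^pN}{m^p}.
\]
Since $s^{d/2}m^p=K^p$, condition \eqref{e:K} shows that the right-hand side is at most $\big(3(36dA)^d/C_0\big)^p$. For $C_0$ large in terms of $d$, this is a contradiction for every $p\geq1$.
\end{proof}

The same proof works for any nonlinearity which grows more slowly than the critical power. An example with $p=1$ is $F(m)=Cm^{1+2/d}/\log(1+m)^\theta$, $0<\theta\leq1$, which is the kind of correction considered in \cite[Theorem 2.2]{S}.

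\begin{thm}\label{t:borderline}
Let $F:[0,\infty)\to[0,\infty)$ be nondecreasing, with $F(m)=o(m^{1+2p/d})$ as $m\to\infty$. Let $f$ and $a$ be as in Theorem \ref{t:precise}, with \eqref{e:main} replaced by
\[ f_t\leq a_{ij}\partial_{ij}f+F\big(\|f(t,\cdot)\|_{L^\infty}\big). \]
Then \eqref{e:bound} holds with $K=C_0\big((1+\Lambda)^dN/\delta\big)^{1/p}$ and some $T\in(0,1]$ depending only on $F$, $K$, $\beta$, $p$ and $d$.
\end{thm}

\begin{proof}
Choose $T$ so small that $b=1$ and $F(2^dm)\leq m\,(m/K)^{2p/d}$ for all $m\geq KT^{-d/(2p)}$. In Step 1 above, this says that $F(2^dm)\leq m/s$. This inequality replaces \eqref{e:forcing}, which was the only place where we used \eqref{e:T} or the form of the nonlinearity.
\end{proof}

\subsection{Dependence of the constants}\label{s:constants}

The values given in \cite[Theorem 2.1]{S} are
\[ K^p=C_1\frac{(1+\Lambda)^{d+1}N}\delta,\qquad T=\left(\frac{1+\Lambda}{CK^\alpha}\right)^{1/\left(1-\frac{\alpha d}{2p}\right)} .\]
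Theorem \ref{t:precise} gives \eqref{e:bound} for these values with $C_1=C_0^p\max(1,-\beta)^d$, because replacing $T$ by $\min(T,1)$ does not change \eqref{e:bound}. It also allows the smaller power $(1+\Lambda)^d$.

In \cite{S}, the constant $C_1$ is said to depend on the dimension only. This has to be read with the exponents fixed. For example, $f(t,x)=(1-|x|^2)_+$ satisfies the hypotheses with $a=\mathrm I$, $\delta=\Lambda=1$, $\alpha=\beta=\kappa=0$ and $C=2d$. Then $T=1/d$, and the bound at $(T,0)$ forces $K^p>d^{-d/2}$. On the other hand, $N=\int f^p\dd x\to0$ as $p\to\infty$. So $C_1$ must depend on $p$.

Our constants never depend on $\kappa$, and they depend on $\beta$ only if $\beta<-1$. That dependence comes from \eqref{e:compare}, and we do not claim uniformity as $\beta\to-\infty$. The proof in \cite{S} uses the same comparison, for the powers involving both $\beta$ and $\kappa$, without recording its cost.

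\section{Application to the Landau equation}\label{s:landau}

In this section $d\geq2$, $\gamma\in[-2,0]$ and $\gamma>-d$. The positive constants $c$ and $C$ depend only on $d$, $\gamma$ and the bounds in \eqref{e:hydro}.

\subsection{Estimates for the coefficients}

The following bounds are known, and the arguments are adapted from \cite{DV} and \cite[Section 3]{S}. Time is fixed and we omit it.

\begin{lemma}\label{l:coeffs}
Let $f\geq0$ be bounded and satisfy \eqref{e:hydro}, and let $m=2+\|f\|_{L^\infty}$. Then
\[ \bar a(v)\leq C(1+|v|)^{\gamma+2}\,\mathrm I,\qquad \det\bar a(v)\geq c(1+|v|)^{d(\gamma+2)-2},\qquad \bar c(v)\leq\frac{Cm^{2/d}}{(\log m)^{1+\gamma/d}} .\]
\end{lemma}

\begin{proof}
The first bound follows from $|v-z|^{\gamma+2}\leq(1+|v|)^{\gamma+2}(1+|z|)^2$.

The elementary inequality $-f\log f\leq|v|^2f+e^{-|v|^2}$ gives $\int f\log_+f\dd v\leq H_0+E_0+\pi^{d/2}$. Therefore
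\begin{equation}\label{e:ui}
 \int_{\{f>\lambda\}}f\dd v\leq\frac C{\log\lambda}\qquad\text{for }\lambda>1 .
\end{equation}
In particular, sets of small measure carry uniformly small mass.

Take $R^2=2E_0/M_1$, so that $B_R$ carries mass at least $M_1/2$. By \eqref{e:ui}, there is $\eta\geq c$ such that the points of $B_R$ within distance $\eta$ of any given line carry mass at most $M_1/4$. For a unit vector $e$, let $L$ be the line $v+\R e$. Since $\gamma\leq0$,
\[ \bar a(v)e\cdot e=a_{d,\gamma}\int_{\R^d}|v-z|^\gamma\dist(z,L)^2f(z)\dd z\geq c\,(R+|v|)^\gamma\max\big(\eta,\dist(0,L)-R\big)^2 .\]
This is at least $c(1+|v|)^\gamma$ for every $e$. If $e\perp v$, then $\dist(0,L)=|v|$ and it is at least $c(1+|v|)^{\gamma+2}$. By the min-max principle, $d-1$ eigenvalues of $\bar a(v)$ are at least $c(1+|v|)^{\gamma+2}$, and the remaining one is at least $c(1+|v|)^\gamma$. This proves the second bound.

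If $0\leq h\leq\lambda$ and $\int h\leq\mu$, then splitting the integral at $|z|=(\mu/\lambda)^{1/d}$ gives
\[ \int_{\R^d}|z|^\gamma h(v-z)\dd z\leq C\mu^{1+\gamma/d}\lambda^{-\gamma/d}. \]
We apply this to the restrictions of $f$ to $\{f\leq\sqrt m\}$ and to $\{f>\sqrt m\}$. Using \eqref{e:ui} for the latter,
\[ \bar c\leq Cm^{-\gamma/(2d)}+C(\log m)^{-1-\gamma/d}\,m^{-\gamma/d}. \]
The third bound follows because $-\gamma\leq2$.
\end{proof}

\subsection{The upper bound for moderately soft potentials}

\begin{proof}[Proof of Theorem \ref{t:landau}]
The bounds \eqref{e:hydro} hold at all times. By Lemma \ref{l:coeffs}, so do \eqref{e:det}--\eqref{e:N}, with
\[ p=1,\qquad\kappa=2,\qquad\beta=\frac{\gamma+2}2\in[0,1],\qquad N=2M_0+2E_0 .\]
Moreover, $\bar cf\leq F(\|f(t,\cdot)\|_{L^\infty})$ for the nondecreasing function
\[ F(m)=\frac{Cm\,(2+m)^{2/d}}{\big(\log(2+m)\big)^{1+\gamma/d}}=o(m^{1+2/d}). \]
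Theorem \ref{t:borderline} gives the estimate for $t\leq1$. For $t>1$, we use it on the time interval $[t-1,t]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~D. Aleksandrov, \emph{Uniqueness conditions and bounds for the solution of the Dirichlet problem}, Vestnik Leningrad. Univ. Ser. Mat. Meh. Astronom. \textbf{18} (1963), no.~3, 5--29.

\bibitem{CSS} S.~Cameron, L.~Silvestre and S.~Snelson, \emph{Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials}, arXiv:1701.08215.

\bibitem{DV} L.~Desvillettes and C.~Villani, \emph{On the spatially homogeneous Landau equation for hard potentials. Part I: existence, uniqueness and smoothness}, Comm. Partial Differential Equations \textbf{25} (2000), 179--259.

\bibitem{F} D.~H. Fremlin, \emph{Measure Theory, Volume 2: Broad Foundations}, Torres Fremlin, Colchester, 2001.

\bibitem{GG} M.~Gualdani and N.~Guillen, \emph{On $A_p$ weights and the Landau equation}, arXiv:1708.00067.

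\bibitem{H} R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{K} N.~V. Krylov, \emph{Sequences of convex functions, and estimates of the maximum of the solution of a parabolic equation}, Siberian Math. J. \textbf{17} (1976), 226--236.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. \textbf{16} (1981), 151--164.

\bibitem{LMMNSZ} A.~Loher, C.~Mooney, C.~Mouhot, L.~Niebel, L.~Silvestre and Y.~Zhu, \emph{An Aleksandrov estimate for kinetic equations with rough coefficients}, arXiv:2610.13921.

\bibitem{N} A.~I. Nazarov, \emph{On the maximum principle for parabolic equations with unbounded coefficients}, arXiv:1507.05232.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and P.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations}, Indiana Univ. Math. J. \textbf{56} (2007), 879--908.

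\bibitem{Sen} A.~Sen, \emph{A global proof of the weak Harnack inequality for parabolic equations in non-divergence form}, arXiv:2606.05063.

\bibitem{S} L.~Silvestre, \emph{Upper bounds for parabolic equations and the Landau equation}, J. Differential Equations \textbf{262} (2017), 3034--3055; arXiv:1511.03248.

\bibitem{T} K.~Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations \textbf{10} (1985), 543--553.

\end{thebibliography}

\end{document}
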